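\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Def}{Definition}[section]
\newtheorem{Th}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\title{Implementation of Nonlinear Endomorphisms\\ of the CAR Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Shale--Stinespring criterion is extended from Bogoliubov transformations to nonlinear, possibly non--surjective transformations of the CAR algebra. The new fields are allowed to be polynomials of bounded degree in the old ones, provided that the old fields have bounded degree in the new ones over the graded relative commutant. No locality is assumed. Such an endomorphism is implementable on Fock space precisely when the transformed annihilation operators, applied to the vacuum, define a Hilbert--Schmidt operator. The number of implementing isometries is then the square root of the Watatani index. For finite index, a criterion valid in all quasi--free representations is derived. Examples show that neither degree bound can be omitted.
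\end{abstract}

\section{Introduction}

By the theorem of Shale and Stinespring~\cite{SS}, the Bogoliubov automorphism induced by a one--particle operator $V$ is unitarily implementable in the Fock representation $\pi_P$ of the CAR algebra exactly when $PV\overline P$ is Hilbert--Schmidt. Binnenhei~\cite[Theorems 3.3 and 4.5]{B95} removed the assumption that $V$ is surjective. The unitary implementer is then replaced by a Hilbert space of isometries in the sense of Doplicher and Roberts~\cite{DR}, whose dimension is the square root of the Watatani index~\cite{W} of the endomorphism. Further results on Bogoliubov endomorphisms are contained in~\cite{Boe,B98}. All this work concerns transformations which are linear in the fields. These preserve the class of quasi--free states, so that the criterion of Powers, St\o rmer and Araki~\cite{PS,A} is available.

Our aim is to remove the assumption of linearity. An endomorphism $\varrho$ has finite \emph{degree} if the elements $\varrho(B(k))$ are polynomials of bounded degree in the fields $B(k')$. It has finite \emph{codegree} if, conversely, the fields are polynomials of bounded degree in the $\varrho(B(k))$, with coefficients in the graded commutant of the range of $\varrho$. We call $\varrho$ \emph{bipolynomial} if both conditions hold. The bipolynomial endomorphisms form a semigroup whose members of degree one are the Bogoliubov endomorphisms. This semigroup also contains the circuits of finite depth built from arbitrary even gates of bounded size, and the fermionic cellular automata on $\mathbb Z^n$.

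We prove that a bipolynomial endomorphism is implementable in $\pi_P$ if and only if
\begin{equation}\label{HS}
\sum_j\|\pi_P(\varrho(a_j))\Omega\|^2<\infty ,
\end{equation}
where $\Omega$ is the vacuum and the $a_j$ are the annihilation operators of an orthonormal basis (Theorem~\ref{th:main}). For a Bogoliubov endomorphism, the sum is the squared Hilbert--Schmidt norm of $PV\overline P$. The relation between dimension and index persists (Theorem~\ref{th:dim}). For endomorphisms of finite index we also obtain a nonlinear version of the Powers--St\o rmer--Araki theorem (Theorem~\ref{th:mixed}). As far as we know, both criteria are new even for automorphisms.

Nonlinear automorphisms of the CAR algebra have been studied by Abe and Kawamura~\cite{AK}. For bosons, equivalence criteria for special classes of nonlinear transformations are due to Proksch, Reents and Summers~\cite{PRS} and to Florig and Summers~\cite{FS}. It is classical that a representation is a multiple of the Fock representation exactly when its particle number is almost surely finite~\cite{GW,DD}. Condition (\ref{HS}) says that this number has finite \emph{expectation} in $\Omega$, and the main task is to pass from the first property to the second. We do so by a bound on second moments. For local circuits, such bounds follow from the independence of distant sites; see~\cite{AM,BGL} for concentration estimates in that setting. Independence is lost once Bogoliubov transformations are inserted between the layers of a circuit, and we use an algebraic identity instead.

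Section~\ref{sec:pre} introduces degree and codegree, shows that the range of a bipolynomial endomorphism is a graded tensor factor, and computes the index. The moment bound and the criterion are proved in Section~\ref{sec:imp}, and the implementers are constructed in Section~\ref{sec:con}. Mixed states are treated in Section~\ref{sec:mixed}. In Section~\ref{sec:lim} we show that the criterion is false if either degree bound is omitted: already in degree three, (\ref{HS}) is neither necessary nor sufficient. We leave open whether the bound on the codegree is automatic for automorphisms.

\section{Preliminaries}\label{sec:pre}

We use Araki's selfdual formalism~\cite{A}. Let $\cK$ be a separable infinite--dimensional Hilbert space with conjugation $\Gamma$. The CAR algebra $\cC=\cC(\cK,\Gamma)$ is generated by fields $B(k)$, linear in $k\in\cK$, with
\[
B(k)^*=B(\Gamma k),\qquad \{B(k)^*,B(k')\}=\langle k,k'\rangle\one .
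\]
It is the UHF algebra of type $2^\infty$, and it is graded by the automorphism $\theta:B(k)\mapsto-B(k)$. We write $|x|\in\{0,1\}$ for the parity of a homogeneous element. Throughout, $[x,y]$ is the \emph{graded} commutator, and an \emph{endomorphism} is a unital $*$--endomorphism commuting with $\theta$. An isometry $V$ commuting with $\Gamma$ defines the Bogoliubov endomorphism $\varrho_V:B(k)\mapsto B(Vk)$.

Let $\tau$ be the trace of $\cC$, $L^2(\tau)$ its GNS space, and $\cR\subset L^2(\tau)$ the factor generated by $\cC$. Closed balls for the operator norm of $\cR$ are closed subsets of $L^2(\tau)$. Given an orthonormal basis $(e_j)_{j\ge1}$ of $\Gamma$--invariant vectors, put $c_j:=\sqrt2B(e_j)$. These are anticommuting self--adjoint unitaries. Their ordered products $c_I$, with $I\subset\mathbb N$ finite, form an orthonormal basis of $L^2(\tau)$.

\begin{Def}
For an endomorphism $\varrho$ and $r\ge0$, let $\cP^\varrho_r$ be the space of all $x\in\cC$ with
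\[
[\varrho(B(k_0)),[\varrho(B(k_1)),\dots,[\varrho(B(k_r)),x]\dots]]=0
\qquad\text{for all }k_0,\dots,k_r\in\cK .
\]
Put $\cP_r:=\cP_r^{\rm id}$ and $\cN_\varrho:=\cP_0^\varrho$. We say that $\varrho$ has \emph{degree} at most $D$ if $\varrho(B(\cK))\subset\cP_D$, and \emph{codegree} at most $D'$ if $B(\cK)\subset\cP^\varrho_{D'}$. It is \emph{bipolynomial} if both are finite.
\end{Def}

The spaces $\cP_r^\varrho$ are closed and $\theta$--invariant, and the Leibniz rule gives $\cP_r^\varrho\cP_s^\varrho\subset\cP_{r+s}^\varrho$. The C*--algebra $\cN_\varrho$ is the graded relative commutant of $\varrho(\cC)$.

For a more concrete description, set $g_j:=\varrho(c_j)$, $g_I:=\varrho(c_I)$ and
\[
\sigma_j(x):=g_j\theta(x)g_j,\qquad L_jx:=\tfrac12(x-\sigma_j(x))=\tfrac12g_j[g_j,x].
\]
The $\sigma_j$ are commuting involutive automorphisms, with $\sigma_j(g_j)=-g_j$ and $\sigma_j(g_l)=g_l$ for $l\ne j$. Thus the $L_j$ extend to commuting orthogonal projections on $L^2(\tau)$. The maps $[g_j,\cdot\,]$ have square zero and anticommute with each other. Moreover, $[g_j,\cdot\,]$ anticommutes with left multiplication by $g_l$ for $l\neq j$. It follows that
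\begin{equation}\label{LL}
x\in\cP^\varrho_r\iff L_{j_0}\cdots L_{j_r}x=0\quad\text{for all distinct }j_0,\dots,j_r .
\end{equation}
Decomposing $x\in\cP_r^\varrho$ into joint eigenvectors of $L_1,\dots,L_n$, we get
\begin{equation}\label{EXP}
x=\sum_{I\subset\{1,\dots,n\},\ |I|\le r}g_I\,x_{I,n},\qquad [g_j,x_{I,n}]=0\quad(j\le n).
\end{equation}

For $\varrho={\rm id}$, (\ref{LL}) says that $\cP_r$ consists of the elements whose expansion involves only $c_I$ with $|I|\le r$. The trace--preserving expectations onto $C^*(c_1,\dots,c_n)$ converge pointwise in norm to the identity. Hence $\cP_r$ is the closed span of the products of at most $r$ fields, and in particular $\cP_0=\mathbb C\one$.

The endomorphisms of degree one are therefore the $\varrho_V$, and they have codegree one. The codegree of an automorphism is the degree of its inverse. If each $g_j$ involves at most $D$ of the $c_i$, and each $c_i$ is involved in at most $D'$ of the $g_j$, then degree and codegree are at most $D$ and $D'$ by (\ref{LL}). This covers the circuits and cellular automata mentioned above.

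The next lemma is a Clifford analogue of Pe\l czy\'nski's theorem on polynomials on $c_0$~\cite{P}. The averaging over roots of unity is borrowed from~\cite{AG}.

\begin{Lem}\label{lem:bounded}
If the expansion of $x\in\cR$ involves only $c_I$ with $|I|\le r$, then $x\in\cP_r$.
\end{Lem}

\begin{proof}
We show $x\in\cC$ by induction on $r$, the case $r=0$ being trivial. For a complex sequence $z$ with $|z_i|\le1$, define $\Phi_z$ on $L^2(\tau)$ by $\Phi_zc_I:=(\prod_{i\in I}z_i)c_I$. If $z$ is real, $\Phi_z$ is an average of the automorphisms $c_i\mapsto\pm c_i$, hence a contraction of $\cR$. The components of $x$ of fixed degree are the coefficients of the polynomial $\lambda\mapsto\Phi_{(\lambda,\lambda,\dots)}x$, so they belong to $\cR$. We may thus assume that $x=x^*$ and that only sets with $|I|=r$ occur.

Write $z=t+is$ with $t,s$ real. The polynomial $\lambda\mapsto\Phi_{(t+\lambda s)/2}x$ has degree at most $r$ and is bounded by $\|x\|$ on $[-1,1]$. Its value at $\lambda=i$ is $2^{-r}\Phi_zx$. Lagrange interpolation therefore gives $\|\Phi_zx\|\le C_r\|x\|$.

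For $A\subset\mathbb N$, let $E_A$ be $\Phi_z$ with $z$ the indicator function of $A$. Take disjoint finite sets $A_1,\dots,A_m$ and put $y_l:=E_{A_l}x$. Let $z$ equal $\zeta_l$ on $A_l$ and zero elsewhere, where the $\zeta_l$ are independent, uniformly distributed $r$th roots of unity. The mean of $\Phi_zx$ is $\sum_ly_l$, whence
\[
\Big\|\sum_ly_l\Big\|\le C_r\|x\| .
\]
The same bound holds for every subfamily. Note that a product of nonzero even projections, one from the algebra of each $A_l$, has positive trace. If $r$ is odd, the $y_l$ anticommute, so that $\|\sum y_l\|^2=\|\sum y_l^2\|=\sum\|y_l\|^2$. If $r$ is even, they commute. Grouping them by the sign of an eigenvalue of maximal modulus, we then obtain $\sum\|y_l\|\le2C_r\|x\|$.

In both cases $\|y_l\|\to0$ for every infinite sequence of disjoint finite sets. Consequently the supremum of $\|E_Ax\|$ over finite $A\subset(n,\infty)$ tends to zero as $n\to\infty$. Passing to limits in $L^2(\tau)$, we find $\|E_{(n,\infty)}x\|\to0$. On the other hand, $E_{(n,\infty)}=\prod_{i\le n}(1-L_i)$ with $L_i=\frac12c_i[c_i,\cdot\,]$. The $L_i$ preserve $\cC$, and $[c_i,x]\in\cC$ by the induction hypothesis. Hence $x-E_{(n,\infty)}x\in\cC$ for all $n$, and $x\in\cC$.
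\end{proof}

\begin{Prop}\label{prop:split}
If $\varrho$ is bipolynomial, the products $\varrho(x)z$ with $x\in\cC$ and $z\in\cN_\varrho$ span a dense subspace of $\cC$. More precisely, each field is a norm limit of finite sums of terms $g_Iz$ with $|I|$ at most the codegree of $\varrho$.
\end{Prop}

\begin{proof}
The span in question is an algebra, so it suffices to prove the second statement. Let $D,D'$ be degree and codegree, and let $x=B(k)$. By (\ref{LL}), the joint spectral measure of the $L_j$ at $x$ is carried by the subsets of $\mathbb N$ with at most $D'$ elements. So there is an orthogonal decomposition $x=\sum_{|I|\le D'}x^I$ in $L^2(\tau)$, where $L_jx^I=x^I$ for $j\in I$ and $L_jx^I=0$ otherwise. Put
\[
x(A):=\sum_I(-1)^{|A\cap I|}x^I,\qquad A\subset\mathbb N .
\]
This is an $L^2$--continuous function on the compact group $G$ of subsets of $\mathbb N$.

Let $q$ be the polynomial of degree at most $D'$ with $q(s)=(-1)^s$ for $s=0,\dots,D'$. For finite $A$,
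\[
x(A)=\Big(\prod_{j\in A}\sigma_j\Big)x=q\Big(\sum_{j\in A}L_j\Big)x .
\]
Since $L_j\cP_r\subset\cP_{r+2D}$, this element lies in the ball of radius $\|x\|$ of $\cP_{1+2DD'}$. By Lemma~\ref{lem:bounded}, that ball is closed in $L^2(\tau)$. It therefore contains all $x(A)$, and also the Haar integrals $x^I=\int_G(-1)^{|A\cap I|}x(A)\,dA$. As $g_I^*x^I$ is fixed by all $\sigma_j$, we have $x^I\in g_I\cN_\varrho$.

Let $\varepsilon>0$. The sets $\{A\mid\|x(A)-y\|\le\varepsilon\}$ are closed, and they cover $G$ when $y$ runs through a dense sequence in $\cC$. By Baire's theorem, one of them contains a cylinder $\{A_0\cup A\mid A\subset(n,\infty)\}$ with $A_0\subset\{1,\dots,n\}$. Applying $\prod_{j\in A_0}\sigma_j$ to $x(A_0\cup A)-x(A_0)$, we get $\|x(A)-x\|\le2\varepsilon$ for all $A\subset(n,\infty)$. The average over these $A$ yields
\[
\Big\|\sum_{I\subset\{1,\dots,n\}}x^I-x\Big\|\le2\varepsilon .\qedhere
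\]
\end{proof}

As a first consequence, the bipolynomial endomorphisms form a semigroup. Indeed, let $\varrho_1,\varrho_2$ have degrees $D_1,D_2$ and codegrees $D_1',D_2'$. The degree of $\varrho_1\varrho_2$ is clearly at most $D_1D_2$. Its codegree is at most $D_1'D_2'$, because $\varrho_1(c_I)z\in\cP^{\varrho_1\varrho_2}_{D_1'D_2'}$ whenever $|I|\le D_1'$ and $z\in\cN_{\varrho_1}$.

We next compute the index, using the following facts from~\cite{W} about inclusions of simple unital C*--algebras. A quasi--basis for a conditional expectation $E$ is a finite family $(u_\beta)$ with $x=\sum E(xu_\beta)u_\beta^*$ for all $x$, and ${\rm index}\,E=\sum u_\beta u_\beta^*$. If a quasi--basis exists, the relative commutant is finite dimensional. The index of $E$ is minimal if $\sum u_\beta xu_\beta^*=({\rm index}\,E)E(x)$ on the relative commutant. The index of the inclusion is this minimal value, or $\infty$ if no expectation has a quasi--basis.

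\begin{Lem}\label{lem:index}
For bipolynomial $\varrho$ one has $[\cC:\varrho(\cC)]=\dim\cN_\varrho$. If $n:=\dim\cN_\varrho$ is finite and $(z_\beta)$ is a $\tau$--orthonormal basis of $\cN_\varrho$ which contains $\one$ and consists of homogeneous self--adjoint elements, then
\begin{equation}\label{E}
E(x):=\frac1n\sum_\beta z_\beta\,\theta^{|z_\beta|}(x)\,z_\beta
\end{equation}
is the minimal conditional expectation onto $\varrho(\cC)$.
\end{Lem}

\begin{proof}
Invariance of $\tau$ under the $\sigma_j$ gives $\tau(g_Iz)=0$ for $I\ne\emptyset$ and $z\in\cN_\varrho$. Thus $\tau(\varrho(x)z)=\tau(x)\tau(z)$.

Let $n<\infty$. The trace property implies
\begin{equation}\label{CAS}
\sum_\beta yz_\beta\otimes z_\beta=\sum_\beta z_\beta\otimes z_\beta y,\qquad y\in\cN_\varrho .
\end{equation}
For homogeneous $z\in\cN_\varrho$, the element $E(z)=\frac1n\sum\theta^{|z|}(z_\beta)zz_\beta$ of $\cN_\varrho$ hence satisfies $\theta^{|z|}(y)E(z)=E(z)y$. By Proposition~\ref{prop:split}, its graded commutator with every element of $\cC$ vanishes, so it is a scalar. This scalar is zero for odd $z$. Taking traces, we find first $E(\one)=\one$ and then $E(z)=\tau(z)\one$ for even $z$. It follows that $E(\varrho(x)z)=\tau(z)\varrho(x)$.

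So $E$ is a trace--preserving expectation onto $\varrho(\cC)$, with quasi--basis $(z_\beta)$ and index $\sum z_\beta^2=n$. Suppose $x$ commutes with $\varrho(\cC)$. Then $E(x)$ is central in $\varrho(\cC)$, and $\sum z_\beta xz_\beta$ is central in $\cC$ by (\ref{CAS}) and Proposition~\ref{prop:split}. These scalars are $\tau(x)$ and $n\tau(x)$, so $E$ is minimal.

Conversely, let the index be finite. The even part of $\cN_\varrho$ lies in the relative commutant and is thus finite dimensional. Then $\|z^*z\|\le C\tau(z^*z)$ for all homogeneous $z\in\cN_\varrho$. Hence the C*--algebra $\cN_\varrho$ is reflexive, and so it is finite dimensional.
\end{proof}

For $\varrho=\varrho_V$, the algebra $\cN_\varrho$ is generated by $B(\ker V^*)$, and one recovers the value $2^{\dim\ker V^*}$ found in~\cite{B95}.

\section{Implementability in Fock Representations}\label{sec:imp}

A basis projection is a projection $P$ on $\cK$ such that $\overline P:=\Gamma P\Gamma$ equals $\one-P$. The Fock representation $\pi_P(B(k))=a(Pk)^*+a(P\Gamma k)$ acts faithfully and irreducibly on the antisymmetric Fock space $\cF_P$ over $P\cK$. Its vacuum $\Omega_P$ induces the state $\omega_P$. In this section and the next we fix $P$, identify $\cC$ with $\pi_P(\cC)$, and write $\Omega,\omega$ for $\Omega_P,\omega_P$.

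\subsection{A Bound on Second Moments}

Let $Q_m$ be the projection onto the vectors with at most $m$ particles.

\begin{Lem}\label{lem:wick}
For all $r,m$ there is a constant $C$ such that every $x\in\cP_r$ satisfies
\[
xQ_m=Q_{m+r}xQ_m,\qquad \|xQ_m\|\le C\,\|Q_rxQ_r\| .
\]
If $x$ is a polynomial of degree at most $r$ in creation operators, then $\|xQ_m\|\le C\|x\Omega\|$.
\end{Lem}

\begin{proof}
By continuity we may assume that $x$ is a finite sum of products of at most $r$ fields. The first assertion is then clear. Wick ordering gives $x=\sum_{p+q\le r}x_{pq}$, where each term of $x_{pq}$ has $p$ creation operators to the left of $q$ annihilation operators. Let $w_{pq}$ be the restriction of $x_{pq}$ to the $q$--particle space. On the $n$--particle space, $x_{pq}$ vanishes if $n<q$. Otherwise it equals
\[
\binom nq^{1/2}\binom{n-q+p}p^{1/2}\,\mathcal A\,(w_{pq}\otimes\one),
\]
where $\mathcal A$ is the antisymmetrizing projection. Hence $\|x_{pq}Q_m\|\le C\|w_{pq}\|$. This proves the last assertion, since $\|w_{p0}\|\le\|x\Omega\|$.

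For $p+q\le r$, the block of $x$ leading from $q$ to $p$ particles is the restriction of $\sum_{s\ge0}x_{p-s,q-s}$, and its norm is at most $\|Q_rxQ_r\|$. Induction on $\min(p,q)$ now gives $\|w_{pq}\|\le C\|Q_rxQ_r\|$, which completes the proof.
\end{proof}

The following estimate is the central step. It is essential that the constant depends neither on the norm of $M$ nor on the number of modes involved.

\begin{Prop}\label{prop:moment}
Let $M\in\cP_s$ be even and positive. Suppose that every field is a sum of eigenvectors of $\delta:=[M,\cdot\,]$ with eigenvalues in $\{-R,-R+1,\dots,R\}$. Then
\[
\omega(M^2)\le C\,\omega(M)\big(1+\omega(M)\big),
\]
where $C$ depends only on the integers $s$ and $R$.
\end{Prop}

\begin{proof}
All constants below depend only on $s$ and $R$. Put $\mu:=\omega(M)$ and $\nu:=\|Q_sMQ_s\|$. Since $M\Omega=Q_sMQ_s\Omega$ and $M\ge0$,
\begin{equation}\label{NUMU}
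\omega(M^2)=\|M\Omega\|^2\le\nu\mu .
\end{equation}
It suffices to prove $\nu\le C(1+\mu)$, and we may assume $\nu\ge1$.

Choose a polynomial $x$ of degree at most $s$ in creation operators such that $\phi:=x\Omega$ is a unit vector with $\langle\phi,M\phi\rangle\ge\nu/2$. As $\delta$ is a derivation, $x$ is a sum of eigenvectors of $\delta$ with integer eigenvalues of modulus at most $sR$. Hence $\prod_{|l|\le sR}(\delta-l)\,x=0$. With $L:=2sR+1$, this identity takes the form
\begin{equation}\label{ID}
M^Lx=\sum_{p+q\le L,\ p<L}\kappa_{pq}\,M^pxM^q ,
\end{equation}
where the numbers $\kappa_{pq}$ depend only on $L$.

We apply (\ref{ID}) to $\Omega$. All vectors which occur have at most $(L+1)s$ particles. By Lemma~\ref{lem:wick}, $M$ has norm at most $C\nu$ on such vectors, and $x$ has norm at most $C$. A term with $q=0$ is therefore bounded by $C\nu^{L-1}$. In a term with $q\ge1$ we estimate the factor $M\Omega$ by (\ref{NUMU}), and obtain the bound $C\nu^{L-1}\sqrt{\nu\mu}$. On the left, Jensen's inequality gives $\|M^L\phi\|\ge\langle\phi,M\phi\rangle^L\ge(\nu/2)^L$. Dividing by $\nu^{L-1}$, we arrive at
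\[
\nu\le C\big(1+\sqrt{\nu\mu}\big)\le C+\tfrac12\nu+\tfrac12C^2\mu .
\]
Thus $\nu\le2C+C^2\mu$.
\end{proof}

\subsection{The Hilbert--Schmidt Criterion}

Let $P'$ be a second basis projection. The equivalence $\pi_P\circ\varrho\simeq d\cdot\pi_{P'}$ means that there are $d$ operators $\Psi_\beta:\cF_{P'}\to\cF_P$ with
\begin{equation}\label{CUNTZ}
\Psi_\beta^*\Psi_\gamma=\delta_{\beta\gamma}\one,\qquad
\sum_\beta\Psi_\beta\Psi_\beta^*=\one,\qquad
\pi_P(\varrho(x))=\sum_\beta\Psi_\beta\pi_{P'}(x)\Psi_\beta^* .
\end{equation}
For $P'=P$ this is \emph{implementability} of $\varrho$ in $\pi_P$, as defined in~\cite{B95}.

We first recall the description by occupation numbers~\cite{GW,DD}, which applies to every endomorphism. Let $(k_j)$ be an orthonormal basis of $\overline{P'}\cK$, and put
\[
b_j:=\varrho(B(k_j)),\qquad \mu:=\sum_j\|b_j\Omega\|^2,\qquad \Pi_n:=\prod_{j>n}b_jb_j^* .
\]
The last expression is a strongly convergent product of commuting projections. The range $\cH_0$ of $\Pi_0$ is the common kernel of the $b_j$. By Wick ordering,
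\begin{equation}\label{VAC}
\Pi_0\varrho(x)\Pi_0=\omega_{P'}(x)\Pi_0,\qquad x\in\cC .
\end{equation}
Hence each $\phi\in\cH_0$ defines an intertwiner $\Psi(\phi)$ from $\pi_{P'}$ to $\pi_P\circ\varrho$ by
\begin{equation}\label{PSI}
\Psi(\phi)\,\pi_{P'}(x)\Omega_{P'}:=\varrho(x)\phi,
\qquad\text{and}\qquad \Psi(\phi)^*\Psi(\phi')=\langle\phi,\phi'\rangle\one .
\end{equation}
Every intertwiner is of this form.

For finite $J\subset\mathbb N$, let $b_J$ be the ordered product of the $b_j$, $j\in J$. Then $b_J^*\Pi_0b_J$ is the joint spectral projection on which $b_j^*b_j=1$ exactly for $j\in J$. Therefore
\[
\Pi_\infty:=\sup_n\Pi_n=\sum_Jb_J^*\Pi_0b_J
\]
projects onto the closed span of the ranges of all intertwiners. On this invariant subspace, $\pi_P\circ\varrho$ is a multiple of $\pi_{P'}$ with multiplicity $\dim\cH_0$.

\begin{Th}\label{th:main}
Let $\varrho$ be a bipolynomial endomorphism, and let $P,P'$ be basis projections. The following are equivalent:
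\begin{itemize}
\item[a)] $\pi_P\circ\varrho$ is unitarily equivalent to a multiple of $\pi_{P'}$;
\item[b)] $\pi_P\circ\varrho$ contains $\pi_{P'}$ as a subrepresentation;
\item[c)] the map $k\mapsto\pi_P(\varrho(B(k)))\Omega_P$ from $\overline{P'}\cK$ to $\cF_P$ is Hilbert--Schmidt.
\end{itemize}
In particular, $\varrho$ is implementable in $\pi_P$ if and only if (\ref{HS}) holds.
\end{Th}

\begin{proof}
The three conditions say $\Pi_\infty=\one$, $\Pi_\infty\ne0$ and $\mu<\infty$, respectively.

c) $\Rightarrow$ b). We have $1-\|\Pi_n\Omega\|^2\le\sum_{j>n}\|b_j\Omega\|^2$, which is less than one for large $n$.

b) $\Rightarrow$ a). The projection $\Pi_\infty$ commutes with $\varrho(\cC)$. It also commutes with $\cN_\varrho$, because the $b_jb_j^*$ are even elements of $\varrho(\cC)$. By Proposition~\ref{prop:split} and the irreducibility of $\pi_P$, it is $0$ or $\one$.

a) $\Rightarrow$ c). Let $D,D'$ be degree and codegree of $\varrho$, and set
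\[
M_n:=\sum_{j\le n}b_j^*b_j\in\cP_{2D},\qquad\mu_n:=\omega(M_n).
\]
Choose the basis $(e_j)$ such that $g_{2j-1}=b_j+b_j^*$ and $g_{2j}=i(b_j-b_j^*)$. Each of $g_1,\dots,g_{2n}$ is a sum of eigenvectors of $[M_n,\cdot\,]$ with eigenvalues $\pm1$. Expand a field according to (\ref{EXP}), with $r=D'$ and with $2n$ in place of $n$. The coefficients commute with $M_n$. So Proposition~\ref{prop:moment} applies with $s=2D$ and $R=D'$, and
\[
\omega(M_n^2)\le C\mu_n(1+\mu_n)\qquad\text{with $C$ independent of $n$.}
\]

By a), the numbers $w(J):=\|\Pi_0b_J\Omega\|^2$ define a probability measure on the \emph{finite} subsets of $\mathbb N$. The distribution of $M_n$ in $\Omega$ is that of $|J\cap\{1,\dots,n\}|$. If $\mu_n>0$, the Paley--Zygmund inequality gives
\[
w\{J\mid |J|\ge\mu_n/2\}\ \ge\ \frac{\mu_n^2}{4\,\omega(M_n^2)}\ \ge\ \frac{\mu_n}{4C(1+\mu_n)} .
\]
If $\mu_n\to\infty$, the left side would tend to zero and the right side to $1/(4C)$. Hence $\mu=\sup_n\mu_n$ is finite.
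\end{proof}

For $\varrho=\varrho_V$ and $P'=P$, the map in c) is $PV\overline P$. Thus~\cite[Theorem 3.3]{B95} is the case of degree one.

\section{The Hilbert Space of Implementers}\label{sec:con}

Assume that the conditions of Theorem~\ref{th:main} hold. Following the idea of~\cite{B95}, we single out one implementer and generate the others from it by means of the commutant.

Since $\sum_J|J|\,w(J)=\mu$, there is a set $J$ with $|J|\le\mu$ and $w(J)>0$. Put
\[
\phi_0:=w(J)^{-1/2}\,\Pi_0b_J\Omega,\qquad\Psi_0:=\Psi(\phi_0).
\]
Let $\Theta$ be the parity operator on $\cF_P$. It commutes with $\Pi_0$, so $\Theta\phi_0=\pm\phi_0$. For $z\in\cN_\varrho$ with even part $z_+$ and odd part $z_-$, set
\[
\psi(z):=z_++iz_-\Theta .
\]
This defines a $*$--representation of $\cN_\varrho$ which commutes with $\varrho(\cC)$.

\begin{Th}\label{th:dim}
Let $\varrho$ be bipolynomial and $\pi_P\circ\varrho\simeq d\cdot\pi_{P'}$. Then $\cN_\varrho$ acts faithfully and irreducibly on $\cH_0$, and
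\[
d=[\cC:\varrho(\cC)]^{1/2}\in\{1,2,4,8,\dots\}\cup\{\infty\}.
\]
Let $(z_\beta)$ be obtained from a dense sequence in $\cN_\varrho$ by Gram--Schmidt orthonormalization for the form $\langle z\phi_0,z'\phi_0\rangle$, null vectors being discarded. Then the operators $\Psi_\beta:=\psi(z_\beta)\Psi_0$ satisfy (\ref{CUNTZ}).
\end{Th}

\begin{proof}
The algebra $\cN_\varrho$ commutes with $\Pi_0$, so (\ref{VAC}) gives $\Pi_0\varrho(x)z\Pi_0=\omega_{P'}(x)z\Pi_0$. By Proposition~\ref{prop:split} and the irreducibility of $\pi_P$, the operators $z\Pi_0$ are weakly dense in the bounded operators on $\cH_0$.

Suppose $z\Pi_0=0$. Conjugation with $\Theta$ shows $z_\pm\Pi_0=0$. Hence $z\varrho(x)\Pi_0=0$ for all $x$, and $z=z\Pi_\infty=0$. The action is therefore faithful as well as irreducible.

Since $d=\dim\cH_0$, we obtain $\dim\cN_\varrho=d^2$, and Lemma~\ref{lem:index} gives the index formula. If $d<\infty$, then $\cN_\varrho$ is a unital subalgebra of $\cC$ isomorphic to the $d\times d$ matrices. Thus $1/d$ is the trace of a projection in $\cC$, and such traces are dyadic rationals.

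Finally, $\psi(z)\phi_0=(z_+\pm iz_-)\phi_0$. These vectors are dense in $\cH_0$, and $\langle\psi(z)\phi_0,\psi(z')\phi_0\rangle=\langle z\phi_0,z'\phi_0\rangle$ because vectors of opposite parity are orthogonal. So the $\psi(z_\beta)\phi_0$ form an orthonormal basis of $\cH_0$. As $\psi(z)\Psi_0=\Psi(\psi(z)\phi_0)$, the relations (\ref{CUNTZ}) follow from (\ref{PSI}) and $\Pi_\infty=\one$.
\end{proof}

\section{Arbitrary Quasi--free Representations}\label{sec:mixed}

Let $0\le S\le\one$ satisfy $\Gamma S\Gamma=\one-S$, and let $\omega_S$ be the quasi--free state with $\omega_S(B(k)^*B(k'))=\langle k,Sk'\rangle$. We denote its GNS representation by $\pi_S$ and put $\cM_S:=\pi_S(\cC)''$. The standard Hilbert space $L^2(\cM_S)$ is a $\cC$--bimodule. Let $\xi_S$ be the vector of $\omega_S$ in the natural cone, and $\Theta_S$ the standard implementer of $\theta$. The left action $\lambda_S$ of $\cC$ on $L^2(\cM_S)$ is quasi--equivalent to $\pi_S$. It is unitarily equivalent to $\pi_S$ if $\ker S=\{0\}$.

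We use the doubling construction of~\cite{PS,A} in the form established by Matsui and Yamagami~\cite[Section 3]{MY}. Let $\hat\cC:=\cC(\cK\oplus\cK,\Gamma\oplus-\Gamma)$. Then
\[
\hat\pi_S(B(k\oplus l))\,\eta:=B(k)\eta+(\Theta_S\eta)B(l),\qquad\eta\in L^2(\cM_S),
\]
is a Fock representation of $\hat\cC$ with vacuum $\xi_S$. The kernel of its basis projection is the range of the isometry $k\mapsto(\one-S)^{1/2}k\oplus-S^{1/2}k$.

\begin{Th}\label{th:mixed}
Let $\varrho$ be bipolynomial, and let $\omega_S,\omega_{S'}$ be quasi--free states. Consider the conditions
\begin{itemize}
\item[a)] the map $T:\cK\to L^2(\cM_S)$ given by
\[
Tk:=\varrho\big(B((\one-S')^{1/2}k)\big)\,\xi_S-\xi_S\,\varrho\big(B(S'^{1/2}k)\big)
\]
is Hilbert--Schmidt;
\item[b)] $\lambda_S\circ\varrho$ is unitarily equivalent to a multiple of $\lambda_{S'}$;
\item[c)] $\pi_S\circ\varrho$ is quasi--equivalent to $\pi_{S'}$.
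\end{itemize}
Then a) $\Rightarrow$ b) $\Rightarrow$ c). If $\varrho$ has finite index, in particular if it is an automorphism, all three are equivalent.
\end{Th}

\begin{proof}
Embed $\cC$ in $\hat\cC$ by $B(k)\mapsto B(k\oplus0)$. There is a unique bounded linear map $\iota:\cC\to\hat\cC$ with
\[
\iota(\one)=\one,\qquad\iota(B(l))=B(0\oplus l),\qquad\iota(xy)=(-1)^{|x||y|}\iota(y)\iota(x).
\]
Indeed, in each of the faithful representations $\hat\pi_S$ it is given by $\hat\pi_S(\iota(x))\eta=(\Theta_S^{|x|}\eta)x$. For odd $x$ we have $\iota(x)^*=-\iota(x^*)$. It follows that
\[
\hat\varrho(B(k\oplus l)):=\varrho(B(k))+\iota(\varrho(B(l)))
\]
respects the defining relations of $\hat\cC$ and determines an endomorphism. The map $\iota$ preserves polynomial degree and, up to sign, graded commutators. Moreover $[\cC,\iota(\cC)]=0$. Hence $\hat\varrho$ is bipolynomial.

Condition a) is condition c) of Theorem~\ref{th:main} for $\hat\varrho$ and the Fock representations $\hat\pi_S,\hat\pi_{S'}$. It implies that $\hat\pi_S\circ\hat\varrho$ is a multiple of $\hat\pi_{S'}$, and restriction to $\cC$ gives b). Clearly b) implies c).

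Now assume c), and let the index be finite. Then $\varrho$ extends to a normal isomorphism from $\cM_{S'}$ onto $\cM_0:=\pi_S(\varrho(\cC))''$. Formula (\ref{E}) extends $E$ to a normal conditional expectation from $\cM_S$ onto $\cM_0$, which commutes with $\theta$. It is faithful since one of the $z_\beta$ is $\one$. For a faithful normal expectation, the map $\varphi^{1/2}\mapsto(\varphi\circ E)^{1/2}$ between the natural cones extends to an isometry $L^2(\cM_0)\to L^2(\cM_S)$ of $\cM_0$--bimodules; this is a standard consequence of~\cite{T}.

Let $\eta\in L^2(\cM_S)$ be the image of $\xi_{S'}$. It is the vector of the even state $\omega_{S'}\circ\varrho^{-1}\circ E$, so $\Theta_S\eta=\eta$. The bimodule property and the vacuum property of $\xi_{S'}$ give
\[
\varrho\big(B((\one-S')^{1/2}k)\big)\,\eta=\eta\,\varrho\big(B(S'^{1/2}k)\big),\qquad k\in\cK .
\]
Thus $\eta$ generates a subrepresentation of $\hat\pi_S\circ\hat\varrho$ equivalent to $\hat\pi_{S'}$, and Theorem~\ref{th:main} yields a).
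\end{proof}

For $\varrho=\varrho_V$ one has
\[
\|Tk\|=\big\|\big(S^{1/2}V(\one-S')^{1/2}-(\one-S)^{1/2}VS'^{1/2}\big)k\big\| .
\]
With $V=\one$, condition a) becomes a known form of the Powers--St\o rmer--Araki criterion. The formula also shows that c) does not imply a) for infinite index. Let $S=P$ be a basis projection, $(f_j)$ an orthonormal basis of $P\cK$, and $Ve_j:=(f_j+\Gamma f_j)/\sqrt2$. Then $S':=V^*PV=\frac12\one$, and c) holds by~\cite[Lemma 3.2]{B95}. But $\|Tk\|=\|k\|/\sqrt2$ for all $k$.

\section{Limits of the Criterion}\label{sec:lim}

We return to $P=P'$ and define endomorphisms by prescribing odd elements $b_j=\varrho(a_j)$ which satisfy the CAR.

Split an orthonormal basis of $P\cK$ into two infinite families. Let $t_1,t_2,\dots$ be the annihilation operators of the first, and call those of the second \emph{controls}. Given commuting even projections $p_j$ in the algebra generated by the controls, put
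\[
b_j:=(\one-p_j)\,t_j+p_j\,t_j^* .
\]
The sum in (\ref{HS}) is then $\mu=\sum_j\omega(p_j)$. In the joint spectrum, $b_j^*b_j$ equals $p_j+t_j^*t_j$ modulo two, and almost surely only finitely many $t_j^*t_j$ are nonzero. By the discussion preceding Theorem~\ref{th:main}, $\varrho$ is therefore implementable if and only if
\begin{equation}\label{FIN}
\prod_{j>n}(\one-p_j)\longrightarrow\one\quad\text{strongly as }n\to\infty .
\end{equation}
Suppose that the $p_j$ come in consecutive finite blocks which use disjoint finite sets of controls, and let $q_l$ be the supremum of the $l$th block. Then $\sum_l\omega(q_l)<\infty$ implies (\ref{FIN}). Indeed, convergence holds on $\Omega$, and hence on $x\Omega$ whenever $x$ involves only finitely many modes.

\medskip\noindent{\it Example 1} (degree three; (\ref{HS}) is not sufficient).
Let $p_j:=u^*u$ for all $j$, with a fixed control $u$. Then $\mu=0$, but (\ref{FIN}) fails.

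\medskip\noindent{\it Example 2} (degree three; (\ref{HS}) is not necessary).
With distinct controls $u_l,v_l$, set
\[
w_l:=(1-2^{-l})^{1/2}u_l+2^{-l/2}v_l^*,\qquad q_l:=w_l^*w_l .
\]
Then $q_l$ is a projection with $\omega(q_l)=2^{-l}$. Let the $l$th block consist of $2^l$ copies of $q_l$. The resulting endomorphism is implementable, although $\mu=\infty$.

\medskip\noindent{\it Example 3} (codegree one; (\ref{HS}) is not necessary).
For the $l$th block take $2m$ new controls $u_n,v_n$, and put
\[
Z_n:=i(u_n+u_n^*)(v_n+v_n^*),\qquad X:=\sum_{n\le m}\tfrac12(\one+Z_n).
\]
In the vacuum, $X$ is binomially distributed with parameters $m$ and $\frac12$. Let the block consist of the spectral projections $1_{\{X\ge s\}}$ for the integers $h<s\le m$, where $h:=\lceil m/2+\lambda\sqrt m\,\rceil$. By the central limit theorem we can choose first $\lambda$ and then $m$ such that
\[
\omega(1_{\{X>h\}})\le2^{-l},\qquad\omega\big((X-h)_+\big)\ge1 .
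\]
Again $\varrho$ is implementable and $\mu=\infty$.

To find the codegree, we take as generators $g$ the elements $t_j+t_j^*$ and $i(\one-2p_j)(t_j-t_j^*)$. The $p_j$ lie in $\cN_\varrho$, so $t_j=(\one-p_j)b_j+p_jb_j^*\in\cP_1^\varrho$. The fields $u_n-u_n^*$ and $v_n-v_n^*$ lie in $\cN_\varrho$ as well. If $y$ is $u_n+u_n^*$ or $v_n+v_n^*$, then $y$ changes $X$ by $\pm1$. It is thus the sum of the elements $y_s:=1_{\{X=s\}}\,y\,1_{\{X=s-1\}}$ and their adjoints. Each of these commutes with all but at most one of the $p_j$, so it anticommutes with all but at most one of the generators $g$. By (\ref{LL}) it lies in $\cP_1^\varrho$. Hence $B(\cK)\subset\cP_1^\varrho$.

\medskip\noindent{\it Example 4} (automorphisms with small tails).
The degree bounds cannot be replaced by any prescribed rate of decay. Divide all modes into blocks, with $K_m\ge1$ blocks of size $m$ for each even $m\ge2$. On such a block, with annihilation operators $a_1,\dots,a_m$, consider the even unitary
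\[
U:=\exp\big(i\varepsilon_m(a_1^*\cdots a_m^*+a_m\cdots a_1)\big),\qquad\varepsilon_m:=m^{-1}K_m^{-1/2}.
\]
Let $\alpha$ be the product of the automorphisms ${\rm Ad}\,U$. Since $\omega(U)=\cos\varepsilon_m$ and $\sum K_m\varepsilon_m^2<\infty$, the product of the unitaries converges strongly together with its adjoint, and it implements $\alpha$. Nevertheless $\mu=\sum_mK_m\,m\sin^2\varepsilon_m=\infty$. On blocks of size $m$ one has $\|\alpha^{\pm1}(a_j)-a_j\|\le2\varepsilon_m$, and $\varepsilon_m$ can be made to decrease as fast as we please.

\medskip
The endomorphisms in Examples 1--3 are not surjective. We do not know whether the inverse of an automorphism of finite degree always has finite degree. If it does, Theorems~\ref{th:main} and~\ref{th:mixed} hold for all such automorphisms. We can prove this when the images of the generators have bounded support.

\begin{Prop}
Let $\alpha$ be an automorphism such that each $g_j=\alpha(c_j)$ lies in the algebra generated by at most $D$ of the $c_i$. Then $\alpha$ is bipolynomial.
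\end{Prop}

\begin{proof}
Let $A_j$ be the smallest set of indices needed for $g_j$. It suffices to bound the number of $j$ with $i\in A_j$, uniformly in $i$. Suppose this number is large in terms of $D$. The sunflower lemma~\cite{ER} then provides a set $J$ of more than $(D+1)2^D$ indices and a set $Z\ni i$ with $A_j\cap A_l=Z$ for distinct $j,l\in J$.

For $j\in J$ write $g_j=\sum_{I\subset A_j\setminus Z}y_{j,I}\,c_I$, with $y_{j,I}$ in the algebra of $Z$. Let $Y$ be the span of all these coefficients, so that $\dim Y\le2^D$. As long as $\dim Y$ can be lowered by deleting at most $D+1$ indices from $J$, do so. This ends after at most $2^D$ steps, with $J$ nonempty.

Now fix any $l$. All but at most $D+1$ indices $j\in J$ satisfy $j\ne l$ and $(A_j\setminus Z)\cap A_l=\emptyset$. For these, $0=[g_l,g_j]=\sum_I[g_l,y_{j,I}]c_I$ forces $[g_l,y_{j,I}]=0$ for all $I$. Their coefficients still span $Y$. Hence $Y\subset\cN_\alpha=\mathbb C\one$. So $g_j$ does not involve $c_i$ for $j\in J$, contrary to the minimality of $A_j$.
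\end{proof}

\end{document}
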